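# The derived Milnor theorem by lifting a homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Le proved that, for certain pullback rings, derived induction to the category of derived triples is full and has square-zero kernel, and so is an epivalence onto its essential image. We deduce their theorem from one three-line lemma about matrices. In degree $0$ the lemma gives fullness, and in degree $-1$ it gives the square-zero property. The only outside input is the standard description of derived base change by free resolutions. The projectivity hypothesis of Chen and Le is not needed.

## 1. The theorem

Rings are unital, modules are left modules, and $\mathbf D(\Lambda)$ is the unbounded derived category of all $\Lambda$-modules. Fix ring homomorphisms $\pi_i\colon R_i\to R'$ for $i=1,2$, with pullback
$$R=\{(r_1,r_2)\in R_1\times R_2\mid \pi_1(r_1)=\pi_2(r_2)\}.$$

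A *derived triple* $(X_1,X_2;c)$ consists of objects $X_i\in\mathbf D(R_i)$ and a morphism
$$c\colon R'\otimes^{\mathbb L}_{R_1}X_1\longrightarrow R'\otimes^{\mathbb L}_{R_2}X_2$$
in $\mathbf D(R')$. It is *gluing* if $c$ is invertible. A morphism $(X_1,X_2;c)\to(Y_1,Y_2;\tilde c)$ is a pair of morphisms $a\colon X_1\to Y_1$ in $\mathbf D(R_1)$ and $b\colon X_2\to Y_2$ in $\mathbf D(R_2)$ such that
$$\tilde c\circ(R'\otimes^{\mathbb L}_{R_1}a)=(R'\otimes^{\mathbb L}_{R_2}b)\circ c.$$

*Derived induction* is the additive functor $F=\mathrm{Ind}^{\mathbb L}$ from $\mathbf D(R)$ to derived triples given by
$$F(M)=(R_1\otimes_R^{\mathbb L}M,\ R_2\otimes_R^{\mathbb L}M;\ \mathrm{can}_M),$$
where $\mathrm{can}_M$ is the canonical isomorphism. Its *kernel ideal* consists of the morphisms it sends to zero. An *epivalence* is a functor that is full, is essentially surjective, and detects isomorphisms.

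**Theorem.** *Assume that*
$$R'=\pi_1(R_1)+\pi_2(R_2), \tag{S}$$
*as is the case when $\pi_1$ is surjective.*

**(a)** *The functor $F$ is full.*

**(b)** *Let $f\colon L\to M$ and $g\colon M\to N$ be morphisms in $\mathbf D(R)$. If $R_1\otimes^{\mathbb L}_Rf=0$ and $R_2\otimes^{\mathbb L}_Rg=0$, then $gf=0$. In particular, the kernel ideal of $F$ is square zero.*

**(c)** *The functor $F$ induces an epivalence from $\mathbf D(R)$ onto its essential image, and this image consists of gluing triples.*

### Previous results

Milnor [M, §2] proved the original patching theorem for projective modules. Burban and Drozd obtained derived epivalences for radical embeddings, working with minimal complexes of projective modules ([BD1, Theorem 2.4]; see also [BD2, Theorem 4.2]).

The main theorem of Chen and Le [CL1, Theorem 4.4] consists of (a), the last sentence of (b), and (c). They assume that $\pi_1$ is surjective and that $R'$ is finitely generated projective as a right $R_2$-module. Their proof constructs a triangular matrix ring and a tilting module over it, and applies tilting theory. It then identifies derived triples with a comma category and invokes their theorem on recollements [CL2, Theorem A].

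Two other approaches in the literature lead to the theorem, although it is not stated in the works below.

* **Enhancements.** Land and Tamme [LT, Lemma 1.7] show that, for a pullback square of ring spectra, base change into the lax pullback of module $\infty$-categories is fully faithful. This applies under (S). One must then analyse the passage from the homotopy category of that lax pullback to derived triples. Related patching theorems are in [BB], [L, Theorem 16.2.0.2] and [T].

* **The Mayer–Vietoris triangle.** Hu and Xi [HX, proof of Lemma 2.10(4)] use this triangle to compute endomorphisms of perfect complexes over a pullback of Artin algebras. Their argument extends to give (a). It uses the triangle, its long exact Hom sequence, and three adjunction isomorphisms, together with their compatibility with base change. Naturality of the connecting morphism then gives the square-zero property. This is the shortest other route that I know.

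### What is new

The contribution is the proof. It obtains fullness and the square-zero property as two cases of one lemma, which is checked on matrix entries. It uses no tilting theory, recollement or $\infty$-category, and also no distinguished triangle, long exact sequence, connecting morphism or derived adjunction.

The statement is also stronger than that of [CL1]. Projectivity is dropped, surjectivity is weakened to (S), and in (b) each morphism need only vanish over one of the two rings. I do not claim priority for the weaker hypotheses, which the two approaches above also allow.

## 2. The proof

### Conventions

We use the standard construction of derived base change ([S]; [K, §3.1]; [Y, §11.4]). A complex is *K-projective* if every chain map from it to an acyclic complex is null-homotopic. Over any ring $\Lambda$, every complex is isomorphic in $\mathbf D(\Lambda)$ to a K-projective complex $P$ of free modules. Morphisms out of such a $P$ in $\mathbf D(\Lambda)$ are chain maps modulo homotopy. For a ring homomorphism $\Lambda\to\Lambda'$, the functor $\Lambda'\otimes^{\mathbb L}_\Lambda-$ is given on these complexes by $\Lambda'\otimes_\Lambda-$, and $\Lambda'\otimes_\Lambda P$ is again K-projective.

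We therefore take all objects of $\mathbf D(R)$ to be K-projective complexes of free modules, with a chosen basis in each degree.

A *map* between complexes means a homogeneous linear map, not necessarily commuting with the differentials. For a map $x$ of degree $|x|$, put $\partial x=dx-(-1)^{|x|}xd$. As usual,
$$\partial^2=0,\qquad \partial(yx)=(\partial y)x+(-1)^{|y|}y(\partial x).$$
A map $x$ of degree $0$ is a chain map if $\partial x=0$, and is null-homotopic if $x=\partial h$ for some $h$.

A subscript $i$ denotes base change from $R$ to $R_i$. A prime denotes base change to $R'$, from any of $R$, $R_1$, $R_2$. Base change commutes with composition and with $\partial$. We identify $(P_1)'=P'=(P_2)'$ canonically, so that
$$F(P)=(P_1,P_2;\mathrm{id}).$$

In the chosen bases, a map is a matrix with finitely many nonzero entries in each row, and base change acts entry by entry. The definition of $R$, applied to each entry, says:

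> **(P)** The assignment $x\mapsto(x_1,x_2)$ is a bijection from the maps $P\to Q$ of degree $n$ to the pairs of maps $a\colon P_1\to Q_1$, $b\colon P_2\to Q_2$ of degree $n$ with $a'=b'$.

Accordingly we write $x=(x_1,x_2)$.

### The lemma

**Lemma.** *Let $a\colon P_1\to Q_1$ and $b\colon P_2\to Q_2$ be maps of degree $n$. Suppose that $a'-b'=\partial h$ for a map $h\colon P'\to Q'$ of degree $n-1$. Then there is a map $x\colon P\to Q$ of degree $n$ of the form*
$$x=(a-\partial u,\ b-\partial v).$$
*In particular, $\partial x=(\partial a,\partial b)$.*

*Proof.* By (S), write each entry of $h$ as $\pi_1(r_1)-\pi_2(r_2)$, taking $r_1=0$ and $r_2=0$ for zero entries. This gives maps $u\colon P_1\to Q_1$ and $v\colon P_2\to Q_2$ of degree $n-1$ with $h=u'-v'$. Then $(a-\partial u)'=(b-\partial v)'$, and (P) gives $x$. ∎

### Proof of the theorem

**(a)** A morphism $F(P)\to F(Q)$ is represented by chain maps $a\colon P_1\to Q_1$ and $b\colon P_2\to Q_2$ such that $a'-b'$ is null-homotopic. The lemma with $n=0$ gives a map $x$ with $\partial x=(\partial a,\partial b)=0$. Thus $x$ is a chain map, and its components are homotopic to $a$ and $b$. So $F(x)$ is the given morphism.

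**(b)** Represent $f$ and $g$ by chain maps. By hypothesis, $f_1=\partial s$ and $g_2=\partial t$ for maps $s\colon L_1\to M_1$ and $t\colon M_2\to N_2$ of degree $-1$. Put
$$a=g_1s\colon L_1\to N_1,\qquad b=tf_2\colon L_2\to N_2.$$
The Leibniz rule gives
$$a'-b'=g's'-t'f'=\partial(t's').$$
The lemma with $n=-1$ now gives a map $x\colon L\to N$ with
$$\partial x=(\partial a,\partial b)=(g_1f_1,\ g_2f_2)=gf.$$
So $gf$ is null-homotopic.

**(c)** This is the usual formal consequence. Suppose that $F(f)$ is invertible. By (a), there is a morphism $g$ with $F(g)=F(f)^{-1}$. Then $e=1-gf$ lies in the kernel ideal, so $e^2=0$ by (b), and $gf=1-e$ has inverse $1+e$. Likewise $fg$ is invertible, and hence so is $f$.

Thus $F$ is full and detects isomorphisms, so it is an epivalence onto its essential image. That image consists of gluing triples because each $\mathrm{can}_M$ is invertible. ∎

**Origin of the ideas.** The lemma is the elementary lifting step behind Mayer–Vietoris arguments, stated for maps that need not be chain maps. Its use in (b) is modelled on a classical fact from topology: if a space is the union of open sets $U$ and $V$, then a cohomology class vanishing on $U$ and one vanishing on $V$ have zero cup product.

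## 3. Scope and sharpness

These examples are not used in the proof. Let $k$ be a field.

**Squares not covered by [CL1].** The theorem applies to the node
$$k[y,z]/(yz)=k[y]\times_k k[z],$$
although $k$ is projective over neither branch. It also applies to
$$\mathbb Z=\mathbb Z[1/2]\times_{\mathbb Z[1/6]}\mathbb Z[1/3],$$
where neither $\pi_i$ is surjective.

**The kernel ideal can be nonzero, even under the hypotheses of [CL1].** Take $R_1=k[z]$, $R'=k[z]/(z^2)$ and $R_2=k$, so that $R=k[z^2,z^3]$. Let $Q$ be the complex $R\xrightarrow{z^2}R$ in degrees $-1$ and $0$. Let $f\colon R\to Q$ be multiplication by $z^3$ in degree $0$.

Since $z^3\notin z^2R$, the map $f$ is not null-homotopic. But $f_1$ is null-homotopic because $z^3\in z^2R_1$, and $f_2=0$. Hence $F(f)=0$, and "square zero" cannot be improved to "zero".

**Condition (S) cannot simply be omitted.** The ring $R=k[y,z]$ is the pullback of $R_1=R[1/y]$ and $R_2=R[1/z]$ over $R'=R[1/(yz)]$. Let $\mathfrak m=(y,z)$. Both localizations are flat and kill $R/\mathfrak m$. So the identity of $R/\mathfrak m$ lies in the kernel ideal, and (b) fails.

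The inclusion $\mathfrak m\to R$ becomes invertible under $F$, so (c) fails. A preimage of its inverse would be an $R$-linear map $R\to\mathfrak m$ sending $1$ to $1$. No such map exists, so (a) fails as well.
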